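# Higher Hölder regularity for nonlocal equations from a single energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak proved that weak solutions of nonlinear nonlocal equations of order $2s$, with a nearly translation invariant coefficient and right-hand side in $L^q$, are Hölder continuous with every exponent below $\min\{2s-n/q,1\}$. We give a short proof in which one energy estimate, taken directly at the final exponents, bounds a Nikolskii seminorm by a fraction of itself. The proof uses no De Giorgi–Nash–Moser theory, no iteration over exponents or scales, and no compactness or blow-up argument.

## 1. Introduction

Fix $s\in(0,1)$, $n>2s$ and $\lambda\ge1$. Let $A:\mathbb R^n\times\mathbb R^n\to[\lambda^{-1},\lambda]$ be measurable, and let $\Phi:\mathbb R\to\mathbb R$ satisfy
$$\Phi(0)=0,\qquad \lambda^{-1}\le\frac{\Phi(t)-\Phi(t')}{t-t'}\le\lambda\quad(t\ne t').\tag{1}$$
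Put $\|u\|_*=\int_{\mathbb R^n}|u(y)|(1+|y|)^{-n-2s}dy$. A function $u\in W^{s,2}_{\rm loc}(\Omega)$ with $\|u\|_*<\infty$ is a *local weak solution* of $L_A^\Phi u=f$ in the open set $\Omega$ if
$$\iint \frac{A(x,y)\,\Phi(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy=\int f\varphi$$
for all $\varphi\in H^s:=W^{s,2}(\mathbb R^n)$ with compact support in $\Omega$.

We call $A$ *$\delta$-flat* in a ball $B$ if there is a measurable function $a$ with $|A(x,y)-a(x-y)|\le\delta$ almost everywhere on $B\times B$.

**Theorem 1.** *Let $0<\alpha<\min\{2s,1\}$ and $\frac n{2s-\alpha}\le q\le\infty$. There is $\delta=\delta(n,s,\lambda,\alpha)>0$ with the following property. Assume one of these two conditions:*

**(a)** *Every point of $\Omega$ is the centre of a ball in which $A$ is $\delta$-flat.*

**(b)** *For some $\varepsilon>0$ and every compact $\Omega'\subset\Omega$,*
$$\lim_{h\to0}\ \sup_{x,y\in\Omega',\ |x-y|\le\varepsilon}|A(x+h,y+h)-A(x,y)|=0.$$

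*Then every local weak solution of $L_A^\Phi u=f$ in $\Omega$, with $f\in L^q_{\rm loc}(\Omega)$, belongs to $C^\alpha_{\rm loc}(\Omega)$. For $B_R(x_0)\Subset\Omega$ and $\sigma\in(0,1)$,*
$$[u]_{C^\alpha(B_{\sigma R}(x_0))}\le\frac C{R^\alpha}\Big(R^{-\frac n2}\|u\|_{L^2(B_R(x_0))}+R^{2s}\!\int_{\mathbb R^n\setminus B_R(x_0)}\frac{|u(y)|\,dy}{|x_0-y|^{n+2s}}+R^{2s-\frac nq}\|f\|_{L^q(B_R(x_0))}\Big).\tag{2}$$
*The constant $C$ depends only on $n,s,\lambda,\alpha,\sigma$ and a lower bound for $r_0/R$. Here $r_0>0$ is a radius such that $A$ is $\delta$-flat in $B_{r_0}(y)$ for every $y\in B_{\sigma R}(x_0)$. Such a radius exists under either condition.*

The main results of Nowak [N1, Theorems 1.1 and 1.2] are the cases (b) and (a), with $A$ symmetric and $\alpha<2s-n/q$. The dependence of $C$ on $r_0/R$ is not displayed in those statements, but it is present in their proofs. Section 6 shows that it cannot be omitted.

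### Previous proofs

The proof in [N1] extends the method of Brasco, Lindgren and Schikorra [BLS]. It has four parts:

1. Local boundedness and a first Hölder exponent are taken from nonlocal De Giorgi–Nash–Moser theory, such as [DKP].
2. A Moser-type iteration in Besov spaces treats homogeneous, locally translation invariant equations. The cases $s\le\frac12$ and $s>\frac12$ are handled separately.
3. A compactness lemma compares $u$ with a solution of such an equation.
4. An induction over scales, which also controls the tails, transfers the regularity to $u$.

I know of no simpler proof of the full nonlinear statement in the literature. Nowak's extension to VMO coefficients [N2] reaches the endpoint $\alpha=2s-n/q$, but uses [N1] as an input, as does the recent paper [LWZ]. Diening and Nowak [DN] treat the fractional $p$-Laplacian with VMO coefficients, starting from [BLS]. For related translation invariant equations, Diening, Kim, Lee and Nowak [DKLN] iterate De Giorgi estimates on difference quotients.

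There are other proofs for linear equations, under various hypotheses on the kernel. Fall [F] and Fernández-Real and Ros-Oton [FR] use blow-up and Liouville theorems. Fall, Mengesha, Schikorra and Yeepo [FMSY] perturb the Calderón–Zygmund theory of translation invariant operators.

### What is new

The contribution of this paper is the proof. Choose $p>2$ and $s<\gamma<\min\{2s,1\}$ with $\gamma-n/p=\alpha$. Write $D_hu=u(\cdot+h)-u$, and let $N$ be a localized version of $\sup_h|h|^{-\gamma}\|D_hu\|_{p}$. Testing the variable coefficient equation once gives
$$\|D_hD_hu\|_p\le (C\delta^{1/p}N+\text{data})\,|h|^\gamma .$$
The error from jumps shorter than $|h|$ is integrable because $\gamma>s$. The error from longer jumps is integrable because $\gamma<2s$. The identity $2D_h=D_{2h}-D_hD_h$ then yields
$$2N\le(2^\gamma+C\delta^{1/p})N+\text{data},$$
which bounds $N$ because $\gamma<1$.

This estimate (Section 3) and two short reductions (Section 4) replace all four parts above. No regularity theorem for any equation is quoted. The only outside tools are the standard facts about function spaces listed in Section 2.

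Several ingredients are borrowed. Testing with powers of finite differences comes from [BLS]. The passage from second to first differences is Marchaud's [M]. Perturbing in a norm of differentiability order above $s$ appears, for linear equations, in [FMSY, FR]. The lowering of the integrability exponent in Lemma 4 is a classical device; compare [LS].

## 2. Notation and standard facts

By Hölder's inequality it suffices to treat $q=n/(2s-\alpha)$, and we fix this value. Since $n>2s$, we can choose $\gamma$ with
$$\max\{s,\alpha\}<\gamma<\min\{2s,\,1,\,\alpha+n/2\},\qquad\text{and we put}\quad p=\frac n{\gamma-\alpha}.$$
Then $p>\max\{2,q\}$. In Sections 2–4, the constants $c,C>0$ depend only on $n,s,\lambda,\alpha$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$.

Set $d\mu(z)=|z|^{-n-2s}dz$, $K(x,z)=A(x+z,x)$ and $[V]^2=\iint|D_zV|^2dx\,d\mu$. The equation becomes
$$\mathcal E_K(u,\varphi):=\iint K\,\Phi(D_zu)\,D_z\varphi\,dx\,d\mu(z)=\int f\varphi.\tag{3}$$
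It has two scaling properties. The function $u(y+\rho\,\cdot)$ solves (3) with coefficient $K(y+\rho x,\rho z)$ and right-hand side $\rho^{2s}f(y+\rho\,\cdot)$. For $N>0$, the function $u/N$ solves (3) with right-hand side $f/N$ and nonlinearity $\Phi(N\,\cdot)/N$, which still satisfies (1).

**Function spaces.** Multiplication by a Lipschitz function with compact support in a ball $B$ maps $W^{s,2}(B)$ into $H^s$. For $V\in H^s$,
$$\|V\|_{2n/(n-2s)}\le C[V],\qquad \|D_hV\|_2\le C|h|^s[V].\tag{4}$$
The first inequality is Sobolev's. The second follows from Plancherel's theorem and $|e^{it}-1|\le2|t|^s$. See [DPV, Proposition 3.4, Lemmas 5.1 and 5.3, Theorem 6.5].

For $U\in L^p(\mathbb R^n)$ we also use the Morrey-type embedding
$$[U]_{C^\alpha(\mathbb R^n)}\le C\sup_{h\neq0}|h|^{-\gamma}\|D_hU\|_p.\tag{5}$$
Indeed, if the supremum is $1$, the mean of $|U(x)-U(y)|^p$ over $B\times B$ is at most $Cr^{\gamma p-n}=Cr^{\alpha p}$ for every ball $B$ of radius $r$. This is Campanato's criterion [C] for $[U]_{C^\alpha}\le C$.

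**Powers.** Write $t^{\langle m\rangle}=|t|^{m-1}t$. For $m>1$ and $t_0\ne t_1$, with constants depending on $m$,
$$\frac{t_1^{\langle m\rangle}-t_0^{\langle m\rangle}}{t_1-t_0}=m\int_0^1|t_0+\xi(t_1-t_0)|^{m-1}d\xi\asymp(|t_0|+|t_1|)^{m-1}.\tag{6}$$

**Long jumps.** Suppose that $|F(x,z)|\le C|D_zv(x)|$, where $v\in L^2(B_4)$ and $\|v\|_*<\infty$. If $\varphi\in L^2$ vanishes outside $B_4$, a change of variables gives
$$\iint_{|z|\ge1}F\,D_z\varphi\,dx\,d\mu=\int\varphi\,TF,\qquad TF(x):=\int_{|z|\ge1}\big(F(x-z,z)-F(x,z)\big)\,d\mu(z).\tag{7}$$
The integrals converge absolutely, and for $x\in B_4$,
$$|TF(x)|\le C\int_{|z|\ge1}\big(|v(x)|+|v(x+z)|\big)\,d\mu(z)\le C\big(|v(x)|+\|v\|_*\big).\tag{8}$$

## 3. The main estimate

One pointwise inequality handles both the cutoff and the oscillation of the coefficient.

**Lemma 2.** *Let $b\in[\lambda^{-2},\lambda^2]$, $\eta_0,\eta_1\ge0$ and $w_0,w_1,G\in\mathbb R$. Put*
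$$W_i=\eta_iw_i,\qquad M=|W_0|+|W_1|,\qquad E=|\eta_1-\eta_0|(|w_0|+|w_1|)+\max\{\eta_0,\eta_1\}|G|.$$
*Then*
$$\big(b(w_1-w_0)+G\big)\big(\eta_1W_1^{\langle p-1\rangle}-\eta_0W_0^{\langle p-1\rangle}\big)\ge c\big(W_1^{\langle p/2\rangle}-W_0^{\langle p/2\rangle}\big)^2-CM^{p-2}E\min\{E,M\}.$$

*Proof.* Exchanging the indices and changing the sign of $G$ if necessary, assume $\eta_1\ge\eta_0$. We may also assume $M>0$, so that $\eta_1>0$. Let $\Delta=W_1-W_0$.

The first factor on the left, multiplied by $\eta_1$, equals $b\Delta+e$, where
$$e=\eta_1G-b(\eta_1-\eta_0)w_0,\qquad |e|\le\lambda^2E.$$
The second factor, divided by $\eta_1$, equals
$$\big(W_1^{\langle p-1\rangle}-W_0^{\langle p-1\rangle}\big)+(1-\eta_0/\eta_1)W_0^{\langle p-1\rangle}=M^{p-2}(\beta\Delta+e').$$
Here $c\le\beta\le C$ by (6), and $|e'|\le(1-\eta_0/\eta_1)|W_0|\le\min\{E,M\}$. The product is therefore at least
$$M^{p-2}\big(c\Delta^2-CE|\Delta|-CE\min\{E,M\}\big).$$
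The term $CE|\Delta|$ is at most $\frac c2\Delta^2+C'E^2$ by Young's inequality, and it is also at most $CEM$. Hence it is at most $\frac c2\Delta^2+C''E\min\{E,M\}$. Finally, $M^{p-2}\Delta^2\asymp(W_1^{\langle p/2\rangle}-W_0^{\langle p/2\rangle})^2$ by (6). ∎

At unit scale, the flatness hypothesis reads
$$|K(x,z)-a(z)|\le\delta\quad\text{for a.e. }x\in B_4,\ |z|<1.\tag{F}$$
Truncating $a$, we may assume $\lambda^{-1}\le a\le\lambda$. To ensure that the quantity we absorb is finite, we temporarily make a qualitative assumption on the solution $v$ and on $K$:
$$v\in W^{s,2}(B_4)\cap L^\infty(B_4),\quad\text{and}\quad K(x,z)=a(z)\text{ for }|z|<\tau,\ \text{for some }\tau>0.\tag{Q}$$
No constant will depend on $\tau$ or on the norms of $v$ in (Q).

**Proposition 3.** *There is $\delta=\delta(n,s,\lambda,\alpha)\in(0,1)$ such that, under (F) and (Q), every local weak solution $v$ of (3) in $B_4$ with $f\in L^q(B_4)$ satisfies*
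$$\|v\|_{C^\alpha(B_1)}\le C\Lambda,\qquad \Lambda:=\|v\|_{L^p(B_4)}+\|v\|_*+\|f\|_{L^q(B_4)}.$$

*Proof.* Let $\eta(x)=\min\{1,(2-|x|)_+\}$. Assume $\tau<\frac12$, and put
$$N=\sup_{\tau\le|h|\le1}|h|^{-\gamma}\|\eta\,D_hv\|_p<\infty.$$
We claim that $N\le\Lambda/\delta$ if $\delta$ is small enough.

The claim implies the proposition. Condition (Q) persists when $\tau$ is decreased, so the claim gives $\|\eta D_hv\|_p\le\delta^{-1}\Lambda|h|^\gamma$ for all $|h|\le1$. Since $D_h(\eta v)=\eta D_hv+v(\cdot+h)D_h\eta$, we get $\|D_h(\eta v)\|_p\le C\Lambda|h|^\gamma$ for $|h|\le1$. This bound is trivial for $|h|>1$. Now apply (5) to $\eta v$, which equals $v$ in $B_1$ and vanishes outside $B_2$.

Suppose the claim fails. Dividing $v$ by $N$, we may assume
$$N=1,\qquad\Lambda<\delta.$$
In the rest of the proof, constants are independent of $\delta$, $\tau$ and $h$. Fix $h$ with $r:=|h|\in[\tau,\frac12]$, and set
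$$w=D_hv,\qquad W=\eta w,\qquad V=W^{\langle p/2\rangle},\qquad\varphi=\eta W^{\langle p-1\rangle}.$$
By (Q), the functions $W,V,\varphi$ belong to $H^s$. They vanish outside $B_2$, and
$$\|W\|_p\le\min\{r^\gamma,2\delta\}.\tag{9}$$

**Step 1: the equation for $w$.** By (7), we can move the jumps with $|z|\ge1$ to the right-hand side of (3). That side becomes $g=f-T(K\Phi(D_zv))$. By (8) and $q<p$, we have $\|g\|_{L^q(B_4)}\le C\delta$. Testing with $\varphi(\cdot-h)-\varphi$ gives
$$\iint_{|z|<1}(b\,D_zw+G)\,D_z\varphi\,dx\,d\mu=\int\varphi\,D_hg,\tag{10}$$
where
$$\begin{aligned}b(x,z)\,D_zw(x)&=K(x+h,z)\big(\Phi(D_zv(x+h))-\Phi(D_zv(x))\big),\\ G(x,z)&=\big(K(x+h,z)-K(x,z)\big)\,\Phi(D_zv(x)).\end{aligned}$$
By (1), we can take $b\in[\lambda^{-2},\lambda^2]$.

Only pairs $(x,z)$ with $x\in B_2$ or $x+z\in B_2$ contribute to (10). For these pairs, the points $x$, $x+z$, $x+h$, $x+z+h$ all lie in $B_4$. Thus (F) and (Q) give
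$$|G|\le2\lambda\delta\,|D_zv|\,\mathbf 1_{\{|z|\ge\tau\}}.$$

**Step 2: the error term.** Apply Lemma 2 to the integrand in (10), with the indices $0$ and $1$ denoting values at $x$ and $x+z$. By (9), $\|M(\cdot,z)\|_p\le2r^\gamma$.

We have $\max\{\eta_0,\eta_1\}\le\eta+|D_z\eta|$ and $|D_z\eta|\le|z|$. Since $N=1$, it follows that for a.e. $|z|<1$,
$$\|E(\cdot,z)\|_p\le4\Lambda|z|+2\lambda\delta\big(|z|^\gamma+2\Lambda|z|\big)\le C\delta|z|^\gamma.$$
Bound $\min\{E,M\}$ by $E$ for $|z|<r$, and by $M$ for $|z|\ge r$. Hölder's inequality in $x$ and the condition $s<\gamma<2s$ give
$$\begin{aligned}\iint_{|z|<1}M^{p-2}E\min\{E,M\}\,dx\,d\mu&\le C\delta^2r^{(p-2)\gamma}\int_{|z|<r}|z|^{2\gamma}d\mu+C\delta\,r^{(p-1)\gamma}\int_{|z|\ge r}|z|^\gamma d\mu\\&\le C\delta\,r^{p\gamma-2s}.\end{aligned}$$
By (9), the part of $[V]^2$ with $|z|\ge1$ is at most
$$C\|W\|_p^p\le C\delta r^{(p-1)\gamma}\le C\delta r^{p\gamma-2s}.$$
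Hence (10) and Lemma 2 yield
$$[V]^2\le C\delta\,r^{p\gamma-2s}+C\int_{B_2}|D_hg|\,|W|^{p-1}.\tag{11}$$

**Step 3: the right-hand side.** Let $\theta=1-\frac\gamma{2s}\in(0,\frac12)$ and $\nu=p-1-\theta p>0$. Then
$$|W|^{p-1}=|W|^\nu|V|^{2\theta},\qquad\frac1q+\frac\nu p+\theta\,\frac{n-2s}n=1.$$
The second identity holds because $\frac nq-\frac np=2s-\gamma=2s\theta$.

Write $[V]^2=Zr^{p\gamma-2s}$, where $Z<\infty$. By Hölder's inequality, (4) and (9),
$$\int_{B_2}|D_hg|\,|W|^{p-1}\le C\delta\,r^{\gamma\nu}[V]^{2\theta}=C\delta\,Z^\theta r^{p\gamma-2s}.$$
So (11) gives $Z\le C\delta(1+Z^\theta)$, and Young's inequality gives $Z\le C\delta$. By (6), $|D_hW|^p\le C|D_hV|^2$. The second inequality in (4) therefore yields
$$\|D_hW\|_p^p\le Cr^{2s}[V]^2\le C\delta\,r^{p\gamma}.\tag{12}$$

**Step 4: absorption.** From $2D_hv=D_{2h}v-D_hw$ we obtain
$$2\eta\,D_hv=\eta\,D_{2h}v-D_hW+w(\cdot+h)\,D_h\eta.$$
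By $N=1$ and (12), for $\tau\le|h|=r\le\frac12$,
$$2\|\eta D_hv\|_p\le(2r)^\gamma+C\delta^{1/p}r^\gamma+2\delta r.$$
For $\frac12<|h|\le1$ we simply have $\|\eta D_hv\|_p\le2\Lambda\le4\delta|h|^\gamma$. Taking the supremum over $h$ gives
$$1=N\le2^{\gamma-1}+C\delta^{1/p}.$$
Since $\gamma<1$, this is false once $\delta=\delta(n,s,\lambda,\alpha)$ is small enough. ∎

## 4. Two reductions

Fix $\delta$ as in Proposition 3. We first remove the $L^p$ norm from the estimate, and then remove assumption (Q).

**Lemma 4.** *Under the hypotheses of Proposition 3,*
$$\|v\|_{C^\alpha(B_{1/2})}\le C\Gamma,\qquad\Gamma:=\|v\|_*+\|f\|_{L^q(B_4)}.$$

*Proof.* Let $S=\operatorname{ess\,sup}_{x\in B_4}(4-|x|)^n|v(x)|$, which is finite by (Q). Given $y\in B_4$, put
$$\rho=\tfrac18(4-|y|),\qquad \tilde v=v(y+\rho\,\cdot),\qquad \tilde f=\rho^{2s}f(y+\rho\,\cdot).$$
The rescaled equation satisfies (F) and (Q), and
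$$\|\tilde v\|_{L^\infty(B_4)}\le\rho^{-n}S,\qquad\|\tilde v\|_{L^1(B_4)}+\|\tilde v\|_*+\|\tilde f\|_{L^q(B_4)}\le C\rho^{-n}\Gamma.$$
Proposition 3 and interpolation between $L^1$ and $L^\infty$ give
$$\rho^n\|\tilde v\|_{C^\alpha(B_1)}\le C\big(S^{1-1/p}\,\Gamma^{1/p}+\Gamma\big).\tag{13}$$
In particular, $v$ is continuous in $B_4$. The left side of (13) is at least $8^{-n}(4-|y|)^n|v(y)|$. Taking the supremum over $y$ and using Young's inequality, we get $S\le C\Gamma$. Now use (13) with $y=0$. ∎

**Lemma 5.** *Assume only (F). If $u\in W^{s,2}(B_5)$ is a local weak solution of (3) in $B_5$ with $f\in L^q(B_5)$, then*
$$\|u\|_{C^\alpha(B_{1/2})}\le C\big(\|u\|_*+\|f\|_{L^q(B_4)}\big).$$

*Proof.* Let $u_k$ and $f_k$ be the truncations of $u$ and $f$ at the levels $\pm k$. Let $K_k(x,z)=a(z)$ for $|z|<1/k$, and $K_k=K$ otherwise. Each $K_k$ satisfies (F). We construct bounded solutions for these data that converge to $u$.

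By (4), the space $\mathcal H=\{\varphi\in H^s:\varphi=0\text{ a.e. outside }B_4\}$ is a Hilbert space with norm $[\,\cdot\,]$. It embeds in $L^2$, and also in $L^{q'}$ because $q>\frac n{2s}>\frac{2n}{n+2s}$. Define $P_k:\mathcal H\to\mathcal H^*$ by
$$\langle P_k\psi,\varphi\rangle=\mathcal E_{K_k}(u_k+\psi,\varphi)-\int f_k\varphi.$$

*The residual $P_k0$ tends to zero.* Put $F_k=K_k\Phi(D_zu_k)-K\Phi(D_zu)$. Subtracting the equation for $u$ and using (7), we find
$$\|P_k0\|_{\mathcal H^*}\le\Big(\iint_{x,\,x+z\in B_5}F_k^2\,dx\,d\mu\Big)^{1/2}+C\|TF_k\|_{L^2(B_4)}+C\|f_k-f\|_{L^q(B_4)}.$$
We have $F_k\to0$ a.e. and $|F_k|\le2\lambda^2|D_zu|$. By (8) and dominated convergence, the right side is finite and tends to $0$.

*Existence and convergence.* By (1), $P_k$ is $\lambda^2$-Lipschitz and
$$\langle P_k\psi-P_k\psi',\psi-\psi'\rangle\ge\lambda^{-2}[\psi-\psi']^2.$$
After identifying $\mathcal H^*$ with $\mathcal H$, the map $\psi\mapsto\psi-\lambda^{-6}P_k\psi$ is therefore a contraction (Zarantonello's argument). So $P_k$ has a zero $\psi_k$, and $[\psi_k]\le\lambda^2\|P_k0\|_{\mathcal H^*}\to0$. Thus $v_k=u_k+\psi_k\in W^{s,2}(B_5)$ solves the equation with data $K_k,f_k$ in $B_4$, and $\|v_k-u\|_*\to0$.

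*Boundedness.* Outside $B_4$ we have $|v_k|\le k$. For $\ell>k$ we may therefore test with $\varphi=(v_k-\ell)_+\in\mathcal H$. The integrand of $\mathcal E_{K_k}(v_k,\varphi)$ is nonnegative. Keeping only $x\in B_4$ and $|z|\ge8$, we obtain
$$c(\ell-k)\int\varphi\le\int f_k\varphi\le k\int\varphi.$$
Hence $\varphi=0$ for large $\ell$, so $v_k$ is bounded above. The same argument bounds it below.

Thus (Q) holds for $v_k$ and $K_k$. Lemma 4 gives
$$\|v_k\|_{C^\alpha(B_{1/2})}\le C\big(\|v_k\|_*+\|f\|_{L^q(B_4)}\big).$$
Let $k\to\infty$ along a subsequence for which $v_k\to u$ a.e. ∎

## 5. Proof of Theorem 1

*Condition (b) implies (a).* Let $B\Subset\Omega$ be a ball of radius $r\le\varepsilon/2$ about a given point, and set
$$a(z)=\frac1{|B|}\int_BA(y'+z,y')\,dy'.$$
For $x,y\in B$, the number $a(x-y)$ is an average of the values $A(x+h,y+h)$, where $h=y'-y$ and $|h|<2r$. By (b), $A$ is $\delta$-flat in $B$ when $r$ is small.

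*The estimate.* Under (a), the radius $r_0$ exists by the Lebesgue number lemma applied to $\overline B_{\sigma R}(x_0)$. Both (2) and the ratio $r_0/R$ are invariant under scaling, so assume $x_0=0$ and $R=1$.

Let $\rho=\frac15\min\{r_0,1-\sigma\}$. For every $y\in B_\sigma$, Lemma 5 applies to $u(y+\rho\,\cdot)$ and gives
$$\|u\|_{C^\alpha(B_{\rho/2}(y))}\le C(n,s,\lambda,\alpha,\rho)\big(\|u\|_*+\|f\|_{L^q(B_1)}\big).$$
For two points of $B_\sigma$ at distance less than $\rho/2$, use the Hölder seminorm in this bound. For all other pairs, use the supremum norm. Since
$$\|u\|_*\le C\|u\|_{L^2(B_1)}+\int_{|y|\ge1}|u(y)|\,|y|^{-n-2s}dy,$$
we obtain (2). The ball was arbitrary, so $u\in C^\alpha_{\rm loc}(\Omega)$. ∎

## 6. The dependence on $r_0/R$ is necessary

This section is not used in the proof. It shows that (2) cannot hold with a constant independent of $R$, even for one fixed symmetric Lipschitz coefficient. By scaling, the constant at $R=1$ must then depend on the modulus of continuity in (b). The example is of Meyers type; see [BDKL] for other nonlocal examples of this kind.

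Take $n=1$, $s=\frac14$, $\Phi(t)=t$ and $u_0(x)=\operatorname{sgn}(x)|x|^{1/3}$. Let $A_0(x,y)=1$ for $xy>0$, and $A_0(x,y)=\kappa$ otherwise. The integral
$$I(x)=\int A_0(x,y)\,(u_0(x)-u_0(y))\,|x-y|^{-3/2}dy$$
converges absolutely for $x\neq0$. It is odd and homogeneous of degree $-\frac16$. Substituting $y=1/t$ on $(1,\infty)$ gives
$$I(1)=\int_0^1\frac{(1-t^{1/3})(1-t^{-5/6})}{(1-t)^{3/2}}\,dt+\kappa\int_0^\infty\frac{1+t^{1/3}}{(1+t)^{3/2}}\,dt.$$
The first integral is negative, so we can choose $\kappa>0$ with $I\equiv0$.

Let $A$ be the convolution of $A_0$ with a radial mollifier supported in the unit disc. Then $A$ is symmetric and Lipschitz, and $A=A_0$ when $|x|,|y|\ge1$. By Fubini's theorem, $L_A^\Phi u_0=g$ weakly in $\mathbb R$, where
$$g(x)=2\int(A-A_0)(x,y)\,\frac{u_0(x)-u_0(y)}{|x-y|^{3/2}}\,dy,\qquad|g(x)|\le C\min\{|x|^{-1/6},|x|^{-7/6}\}.$$
Thus $g\in L^{4/3}(\mathbb R)$. By (4) and the Lax–Milgram lemma, there is $\psi\in L^4(\mathbb R)$ with $[\psi]<\infty$ and $L_A^\Phi\psi=-g$. So $u=u_0+\psi$ solves $L_A^\Phi u=0$ in $\mathbb R$.

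Take $\alpha=\frac25$ and $x_0=0$. If $C$ were independent of $R$, the right side of (2) would be $O(R^{1/3-2/5})$ as $R\to\infty$, and $u$ would be constant. This contradicts $u-u_0\in L^4(\mathbb R)$.
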